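\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\calM}{\mathcal M}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\calL}{\mathcal L}
\newcommand{\mm}{\mathfrak m}

\title[One random measurement at a time]{Analytic inverse problems,\\ one random measurement at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alberti, Poletti, Sanna and Santacesaria proved that an injective analytic inverse problem on a $d$-dimensional model class almost surely stays injective when only $2d+1$ random scalar measurements are kept. Their proof uses the dimension theory of subanalytic incidence sets and, for Gaussian samples, a reduction to finite dimensions. We prove the full theorem by a short induction, in which each measurement removes one dimension from the set of pairs not yet distinguished. The tools are the identity principle, the implicit function theorem and Fubini's theorem. The induction works for samples in any probability space: $2d+1$ samples almost surely separate all pairs if and only if one sample almost surely separates each fixed pair.
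\end{abstract}

\maketitle

\section{Introduction}

\subsection{From one pair to all pairs}
Uniqueness for an inverse problem with complete data means that any two unknowns are told apart by some measurement. For analytic measurements drawn at random, it is easy to say more: two given unknowns are almost surely told apart by the first measurement drawn. However, the exceptional event depends on the pair, and there are uncountably many pairs. The issue is therefore the following.
\begin{center}
\emph{Why do finitely many random measurements separate all pairs at once?}
\end{center}

Alberti, Poletti, Sanna and Santacesaria \cite{APSS}, extending work of Sontag \cite{Sontag96,Sontag02}, showed that $2d+1$ measurements do so on an analytic model class of dimension $d$. Their samples are either points of a finite-dimensional manifold or tuples of Gaussian vectors in a Hilbert space. The purpose of this note is to give a simpler proof of their theorem.

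\subsection{Main results at a glance}
We prove the main theorem of \cite{APSS}, restated as Theorem~\ref{thm:main}, with the same hypotheses and the same count. The proof covers both sampling architectures, real and complex measurements, multilinear forms of any order, and discontinuous parametrizations of the model class. It is contained entirely in Section~\ref{sec:proof}.

The passage from one pair to all pairs turns out to require no structure on the sample space. We record this as Theorem~\ref{thm:general}, and illustrate it on the Calder\'on problem with non-Gaussian currents in Corollary~\ref{cor:calderon}.

\subsection{Geometric mechanism}
Consider a connected analytic manifold of pairs of distinct unknowns, and mark one pair in it. Almost surely, the first measurement separates the marked pair. The difference of the two responses is then a nonzero analytic function on the manifold, so the pairs that remain unseparated lie on countably many hypersurfaces. The second measurement is independent of these hypersurfaces, and we repeat the step on each of their components. Starting from dimension $2d$, after $2d$ measurements only countably many pairs remain. One more measurement separates all of them.

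\subsection{Related works}
The proofs in \cite{Sontag02} and \cite[\S4]{APSS} form the incidence set of pairs and measurement systems and project it onto the latter. They depend on a theorem about the dimension of fibres \cite[Proposition~A.2]{Sontag96} and on the behaviour of subanalytic sets under projection. In \cite{APSS}, the parameters must first be exhausted by compact subanalytic sets. The Gaussian case then takes a second argument, which diagonalizes the covariance, finds a uniform truncation, splits the measure, and controls the tails by comparing polynomial degrees. None of these steps occurs below, and subanalytic sets enter only through the meaning of the hypothesis $\dim S_j\le d$. The related finite witness theorem of Amir, Gortler, Avni, Ravina and Dym \cite{Amir} treats finite-dimensional samples and relies on o-minimal geometry.

A route without subanalytic geometry was recently found by Alberti, Sanna and Santacesaria \cite[Theorem~2.5 and Remark~2.6]{ASS}, who recover the real bilinear Gaussian case. They solve locally for some Gaussian coordinates of the samples, freeze the others, bound the Hausdorff dimension of the resulting set, and conclude by a covering argument. Their theorem needs only $C^1$ regularity. It assumes, however, a first-order rank condition, which analytic separation does not imply: consider $\mm(a,z)=az^2$ at $z=0$. Our induction needs no rank condition, no coordinates on the sample space, no decomposition of the sampling law and no Hausdorff dimension, and it treats all cases together.

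The ingredients of our proof have precedents. Lowering the dimension by one generic equation at a time is the classical argument for Kronecker's theorem that $n+1$ equations define any algebraic subset of $n$-space \cite{Kronecker}. The closest use of it that we know is by Gesmundo, Grosdos and Uschmajew \cite[Proposition~2.2]{GGU}, who identify a point of an algebraic variety from structured linear measurements by induction over irreducible components. We replace those components by the countable cover of an analytic zero set by smooth hypersurfaces. This cover is a standard device, used for example by Mityagin \cite{Mityagin} to show that such zero sets are null. Lemma~\ref{lem:one-pair} is also standard; see \cite{BHOT} for a much more general Gaussian statement. What we add is the observation that the cover, applied in the \emph{parameter} variable and iterated by Fubini's theorem, yields the whole theorem.

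\subsection{Open questions and comments}
The count $2d+1$ cannot be lowered in general \cite[\S3.1]{Sontag02}. Like the original proof, ours is qualitative. For stability results under further hypotheses, see \cite{ASS}. It would be interesting to know whether a quantitative form of the induction can bound the distribution of the stability constants.

\subsection{Organization of the paper}
Section~\ref{sec:framework} gives the setting and the abstract statements, and Section~\ref{sec:application} states the application. The corresponding proofs are in Sections~\ref{sec:proof} and~\ref{sec:proof-calderon}.

\section{Random analytic measurements}\label{sec:framework}

We work in the setting of \cite[\S2]{APSS}. Thus $\KK\in\{\RR,\CC\}$, the set $A$ is open in a real Banach space $X$, and $\calM\subset A$ is the set of unknowns.

\subsection{Preliminaries}\label{sec:prel}
\emph{Analytic} always means real analytic. \emph{Manifolds} are analytic, Hausdorff, second countable and without boundary, and submanifolds are embedded. In particular, a manifold has countably many components and is a countable union of compact sets. We use two textbook facts \cite{KP}.
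\begin{itemize}
\item \emph{Identity principle.} If all derivatives, of every order $\geq0$, of an analytic function on a connected manifold vanish at one point, then the function is zero.
\item \emph{Implicit function theorem.} If $g$ is real valued and analytic on an open subset of $\RR^n$, then $\{g=0,\ \nabla g\ne0\}$ is a submanifold of dimension $n-1$, possibly empty.
\end{itemize}

A subset $S$ of an open set $U\subset\RR^n$ is \emph{subanalytic} if it is locally the projection of a relatively compact set described locally by finitely many analytic equations and inequalities. Such a set has a locally finite, hence countable, partition into submanifolds of $U$, called strata. By definition, $\dim S$ is the largest dimension of a stratum; see \cite{BM} and \cite[\S2.1]{APSS}. We need nothing else about these sets.

The next two subsections each specify a sample space $(\calZ,\nu)$ and a measurement map $\mm\colon A\times\calZ\to\KK$. In both, the complete data separate the unknowns:
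\begin{equation}\label{eq:sep}
\mm(a_1,\cdot)\not\equiv\mm(a_2,\cdot)\qquad\text{for all distinct }a_1,a_2\in\calM.
\end{equation}

\subsection{Finite-dimensional analytic sampling}\label{sec:finite}
Here $\calZ=Z$ is a connected manifold of dimension $q\ge1$, and $\nu$ is a Borel probability measure, absolutely continuous with respect to a smooth positive volume measure. The map $\mm$ is analytic and is assumed to satisfy \eqref{eq:sep}.

\subsection{Gaussian multilinear sampling}\label{sec:gauss}
Here $(\calZ,\nu)=(Z^r,\mu^r)$, where $r\ge1$ and $\mu$ is a nondegenerate Gaussian measure on an infinite-dimensional separable real Hilbert space $Z$. Thus each nonzero bounded linear functional $Z\to\RR$ has a Gaussian law of positive variance. The measurements are
\[
\mm(a,z)=F(a)(\psi z^1,\dots,\psi z^r),\qquad z=(z^1,\dots,z^r).
\]
In this formula, $\psi$ is a bounded real-linear map from $Z$ to a separable Hilbert space $H$ over $\KK$, and its range has dense $\KK$-span. The map $F$ sends $A$ to the space $\calL^r(H;\KK)$ of bounded $r$-linear forms and is injective on $\calM$. A bounded form that vanishes on $\psi(Z)^r$ is zero, by multilinearity and density, so \eqref{eq:sep} holds.

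\subsection{Analytic model classes}

\begin{definition}[{\cite[\S2.4]{APSS}}]\label{def:class}
The set $\calM$ is an \emph{analytic model class of dimension $d$} if $\calM=\bigcup_{j\ge1}\Psi_j(S_j)$, where $S_j$ is a subanalytic subset of an open set $U_j\subset\RR^{n_j}$, $\dim S_j\le d$, and each map $\Psi_j\colon S_j\to A$ has the following property:
\begin{enumerate}
\item[(i)] in Section~\ref{sec:finite}, $(t,z)\mapsto\mm(\Psi_j(t),z)$ extends to an analytic map $U_j\times Z\to\KK$;
\item[(ii)] in Section~\ref{sec:gauss}, $F\circ\Psi_j$ extends to an analytic map $F_j\colon U_j\to\calL^r(H;\KK)$.
\end{enumerate}
\end{definition}

The maps $\Psi_j$ may be neither injective nor continuous.

\subsection{Main results}
The following is the main theorem of \cite[\S2.5]{APSS}.

\begin{theorem}[Alberti, Poletti, Sanna and Santacesaria]\label{thm:main}
In the setting of Section~\ref{sec:finite} or Section~\ref{sec:gauss}, let $\calM$ be an analytic model class of dimension $d\ge1$. Draw $z_1,\dots,z_M$ independently from $\nu$, where $M\ge2d+1$. Then, almost surely, the map
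\begin{equation}\label{eq:data}
a\longmapsto\bigl(\mm(a,z_1),\dots,\mm(a,z_M)\bigr)
\end{equation}
is injective on $\calM$.
\end{theorem}

Our proof uses only two consequences of these hypotheses, so it gives the following statement as well.

\begin{theorem}\label{thm:general}
Let $\calM$ be a set, $(\calZ,\nu)$ a probability space, and $\mm\colon\calM\times\calZ\to\KK$ a map that is measurable in its second variable. Assume that:
\begin{enumerate}
\item[(A)] $\calM$ is covered by the images of countably many maps $\Psi\colon N\to\calM$, where $N$ is a manifold of dimension at most $d$ and $\mm(\Psi(\cdot),z)$ is analytic for every $z\in\calZ$;
\item[(B)] $\nu\{z:\mm(a_1,z)=\mm(a_2,z)\}=0$ for all distinct $a_1,a_2\in\calM$.
\end{enumerate}
Draw $z_1,\dots,z_M$ independently from $\nu$. If $M\ge2d+1$, then \eqref{eq:data} is almost surely injective on $\calM$. If $M\ge d+1$ and $a^\dagger\in\calM$ is fixed, then almost surely no other element of $\calM$ has the same image as $a^\dagger$.
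\end{theorem}

Condition (B) is also necessary for almost sure injectivity. Indeed, if the set in (B) has measure $c>0$ for some pair, then all $M$ samples fail to separate that pair with probability $c^M$.

\section{Application to the Calder\'on problem}\label{sec:application}

This section and Section~\ref{sec:proof-calderon} play no part in the proof of Theorem~\ref{thm:main}. They show a use of Theorem~\ref{thm:general} outside the two architectures.

Let $\Omega\subset\RR^m$, $m\ge2$, be a bounded connected Lipschitz domain, and let $H$ be the space of real functions in $L^2(\partial\Omega)$ with zero mean. Let $A$ consist of the $\sigma\in L^\infty(\Omega)$ with positive essential infimum. For $\sigma\in A$ and $f\in H$, let $u_f\in H^1(\Omega)$ solve $\nabla\cdot(\sigma\nabla u_f)=0$ with conormal derivative $f$ and zero boundary mean. The Neumann-to-Dirichlet map $\Lambda_\sigma f=u_f|_{\partial\Omega}$ is bounded on $H$. It is self-adjoint, because
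\[
F(\sigma)(f,g):=\langle\Lambda_\sigma f,g\rangle=\int_\Omega\sigma\,\nabla u_f\cdot\nabla u_g\,dx.
\]

\begin{corollary}\label{cor:calderon}
Let $\calM\subset A$ be an analytic model class of dimension $d$ for this $F$, as in Definition~\ref{def:class}\textup{(ii)}, on which $\sigma\mapsto\Lambda_\sigma$ is injective. Let $f$ be a random element of $H$ whose coordinates in some orthonormal basis $(e_j)$ are independent and have no atoms. If $f_1,\dots,f_{2d+1}$ are independent copies of $f$, then almost surely the dissipated powers $\langle\Lambda_\sigma f_i,f_i\rangle$ determine every $\sigma\in\calM$.
\end{corollary}

\section{Proof of the abstract results}\label{sec:proof}

\subsection{Preliminaries}

\begin{lemma}\label{lem:cover}
Let $N$ be a connected manifold of dimension $n\ge1$, and let $f\colon N\to\KK$ be analytic, $f\not\equiv0$. Then $f^{-1}(0)$ is covered by countably many submanifolds of dimension $n-1$.
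\end{lemma}

\begin{proof}
Passing to $|f|^2$, we may take $f$ real. It suffices to cover the zeros in each chart of a countable atlas. Let $f(x)=0$. By the identity principle, some partial derivative of $f$ is nonzero at $x$. Choose one of least order. This order is positive, so the derivative can be written as $\partial_l\partial^\alpha f$, and $\partial^\alpha f(x)=0$ by minimality. Hence $x$ lies in one of the countably many sets
\[
\{\partial^\alpha f=0,\ \nabla\partial^\alpha f\ne0\},\qquad\alpha\in\mathbb N_0^n.
\]
These are submanifolds of dimension $n-1$ by the implicit function theorem.
\end{proof}

\begin{lemma}\label{lem:one-pair}
Condition \textup{(B)} holds in both sampling architectures.
\end{lemma}

\begin{proof}
Let $f=\mm(a_1,\cdot)-\mm(a_2,\cdot)$, which is not identically zero by \eqref{eq:sep}. In the finite-dimensional case, apply Lemma~\ref{lem:cover} and recall that hypersurfaces have zero volume.

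In the Gaussian case, $f$ is bounded and real multilinear. Choose $v^1,\dots,v^r$ with $f(v^1,\dots,v^r)\ne0$, and replace them, one at a time, by independent samples $z^1,\dots,z^r$ from $\mu$. If the value is nonzero before step $k$, then the bounded real-linear map
\[
w\longmapsto f(z^1,\dots,z^{k-1},w,v^{k+1},\dots,v^r)
\]
is nonzero. Its real or imaginary part has a Gaussian law of positive variance, so its kernel is $\mu$-null. By Fubini's theorem, the value is almost surely still nonzero after step $k$. After $r$ steps, $f(z^1,\dots,z^r)\ne0$ almost surely.
\end{proof}

\subsection{The induction}

\begin{proposition}\label{prop:induction}
Let $P$ be a manifold of dimension $n$ and $(\calZ,\nu)$ a probability space. Let $\Phi\colon P\times\calZ\to\KK$ be analytic in the first variable and measurable in the second, with
\begin{equation}\label{eq:pointwise}
\nu\{z:\Phi(p,z)=0\}=0\qquad\text{for every }p\in P.
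\end{equation}
Then, for every $M\ge n+1$, the set
\[
E_M(P)=\bigl\{(z_1,\dots,z_M)\in\calZ^M:\ \Phi(p,z_1)=\dots=\Phi(p,z_M)=0\text{ for some }p\in P\bigr\}
\]
is measurable and $\nu^M$-null.
\end{proposition}

\begin{proof}
If $K\subset P$ is compact and $D$ is a countable dense subset of $K$, then $E_M(K)$ is the zero set of the measurable function $\inf_{p\in D}\sum_i|\Phi(p,z_i)|$. Since $P$ is a countable union of compact sets, $E_M(P)$ is measurable.

We argue by induction on $n$. As $P$ has countably many components, we may assume that it is nonempty and connected. Fix $p_0\in P$. By \eqref{eq:pointwise}, $\Phi(p_0,z_1)\ne0$ for almost every $z_1$. If $n=0$, then $P=\{p_0\}$ and we are done.

Let $n\ge1$ and fix such a $z_1$. By Lemma~\ref{lem:cover}, the zeros of $\Phi(\cdot,z_1)$ lie on countably many submanifolds $P_l\subset P$ of dimension $n-1$. Therefore
\[
\bigl\{(z_2,\dots,z_M):(z_1,z_2,\dots,z_M)\in E_M(P)\bigr\}\subset\bigcup_l E_{M-1}(P_l).
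\]
The restriction of $\Phi$ to $P_l\times\calZ$ satisfies the same hypotheses, so the right-hand side is $\nu^{M-1}$-null by induction. Thus almost every section of the measurable set $E_M(P)$ is null, and Fubini's theorem gives $\nu^M(E_M(P))=0$.
\end{proof}

The $P_l$ serve only to bound one fixed section, so they need not depend measurably on $z_1$.

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take two maps $\Psi\colon N\to\calM$ and $\Psi'\colon N'\to\calM$ from (A), possibly equal, and set
\[
\Phi\bigl((t,t'),z\bigr)=\mm(\Psi(t),z)-\mm(\Psi'(t'),z),
\qquad
P=\{(t,t')\in N\times N':\Psi(t)\ne\Psi'(t')\}.
\]
By (B), condition \eqref{eq:pointwise} holds on $P$. Outside $P$, we have $\Phi(\cdot,z)=0$ for every $z$. Hence $P=\bigcup_{z}\{\Phi(\cdot,z)\ne0\}$ is open in $N\times N'$, and so it is a manifold of dimension at most $2d$. For $M\ge2d+1$, Proposition~\ref{prop:induction} shows that $E_M(P)$ is null. The event that \eqref{eq:data} is not injective is the union of these sets over the countably many pairs $(\Psi,\Psi')$, so it is null too.

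For the last assertion, let $N'$ be a single point and let $\Psi'$ send it to $a^\dagger$. Then $\dim P\le d$, and $M\ge d+1$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each $\mm(a,\cdot)$ is continuous, hence measurable. In both cases of Definition~\ref{def:class}, for fixed $z$, the function $\mm(\Psi_j(\cdot),z)$ is the restriction of an analytic function on $U_j$. The restrictions of the $\Psi_j$ to the strata of the $S_j$ therefore satisfy (A). Lemma~\ref{lem:one-pair} gives (B), and Theorem~\ref{thm:general} applies.
\end{proof}

\section{Proof of the result on the Calder\'on problem}\label{sec:proof-calderon}

\begin{proof}[Proof of Corollary~\ref{cor:calderon}]
We apply Theorem~\ref{thm:general} with $\calZ=H$, with $\nu$ the law of $f$, and with $\mm(\sigma,f)=\langle\Lambda_\sigma f,f\rangle$, which is continuous in $f$. Since $t\mapsto F_j(t)(f,f)$ is analytic, (A) follows as above.

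To check (B), let $\sigma_1\ne\sigma_2$ in $\calM$ and $T=\Lambda_{\sigma_1}-\Lambda_{\sigma_2}$. Choose $j,k$, possibly equal, with $\langle Te_j,e_k\rangle\ne0$. Write $f=\sum_l\xi_le_l$ and fix all coordinates except $\xi_j$ and $\xi_k$. Then $\langle Tf,f\rangle$ is a polynomial in the remaining one or two variables, and the coefficient of $\xi_j\xi_k$ is nonzero because $T$ is self-adjoint. A nonzero polynomial in independent atomless variables is almost surely nonzero: in one variable it has finitely many roots, and the general case follows by Fubini's theorem. Integrating over the fixed coordinates gives (B).
\end{proof}

\section*{Disclosure of AI use}
The text and the proofs of this note were produced by an AI model.

\end{document}
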